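\documentclass[english,leqno,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\env}{\operatorname{env}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Fluctuations and bias of mean-field rank-based particle approximations of one dimensional degenerate convection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
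We determine the error of order $N^{-1/2}$ for a system of $N$ particles whose drift and diffusion coefficients both depend on the rank. No ellipticity is assumed, so the limit equation may have shocks and free boundaries. We prove that the rescaled error on the integrated quantile function converges to the infimum of a Gaussian family, indexed by the optimizers of a martingale control problem. The bias is $o(N^{-1/2})$ exactly when this infimum is Gaussian. This is the case when the diffusion coefficient is positive on $(0,1)$, which gives a central limit theorem for all porous medium equations with convection. Conversely, for every smooth, nonnegative and nonzero diffusion coefficient which vanishes at some point of $(0,1)$, there are a smooth drift and a stationary solution for which the fluctuations are not Gaussian and the bias is of exact order $N^{-1/2}$ at all positive times.
\end{abstract}

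\section{Introduction}

When a diffusion nonlinear in the sense of McKean is approximated by $N$ interacting particles, the error usually has two scales. The empirical measure has centred Gaussian fluctuations of order $N^{-1/2}$, while the weak error, or bias, is of order $N^{-1}$. The second fact is known for smooth coefficients \cite{BJ0,CST} and, under uniform ellipticity, for H\"older continuous ones \cite{CF}; see \cite{FS,AL} for recent developments. Bencheikh and Jourdain \cite{BJ} proved that it survives the discontinuity of a rank-based drift when the diffusion coefficient is a positive constant. All these results rely either on smooth coefficients or on a nondegenerate noise.

Rank-based particle methods also apply when neither is available, and our aim is to describe their error in that generality. Let $b,\sigma:[0,1]\to\R$ with $\sigma\ge0$, and let $b_k,\sigma_k$ be their averages over $I_k=(\frac{k-1}N,\frac kN]$. The particles evolve according to
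\begin{equation}\label{part}
dX^i_t=b_k\,dt+\sigma_k\,dW^i_t\quad\text{when $X^i_t$ has rank $k$},\qquad 1\le i\le N,
\end{equation}
with independent Brownian motions $W^i$. Their empirical cumulative distribution function approximates the solution of
\begin{equation}\label{pde}
\partial_tF+\partial_xB(F)=\partial_{xx}A(F),\qquad F(0,x)=F_0(x)=m((-\infty,x]),
\end{equation}
where $B(u)=\int_0^ub$, $A(u)=\int_0^ua$ and $a=\sigma^2/2$. This class contains the viscous and inviscid scalar conservation laws, the porous medium equations, and strongly degenerate equations in which $\sigma$ vanishes on intervals.

The method goes back to Bossy and Talay \cite{BT} for the viscous Burgers equation and to Jourdain \cite{J} for the porous medium equation. Jourdain and Reygner \cite{JR} proved its convergence when $A$ is strictly increasing. When $\sigma$ is bounded away from zero, large deviations are studied in \cite{DSVZ}, and Kolli and Shkolnikov \cite{KS} proved that the fluctuations converge to the solution of a linear stochastic partial differential equation. They assume that $b$ and $\sigma$ have H\"older continuous derivatives and that $m$ has a bounded density. To our knowledge, no fluctuation theorem was available for a nonzero $\sigma$ which vanishes somewhere, even in the porous medium case.

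We obtain such a theorem with no condition on the zero set of $\sigma$. It is best stated for the integrated quantile function $G(t,u)=\int_0^uF^{-1}(t,v)\,dv$ and its empirical version $G^N$. The function $G$ is the value of a control problem over martingales $M$ with values in $[0,1]$ started from $u$. Our main result, Theorem \ref{main}, reads informally
\begin{equation}\label{informal}
\sqrt N\,(G^N-G)(t,u)\longrightarrow\inf_{M\text{ optimal}}\left\{\int\zeta\,d\,\mathrm{Law}(M_t)+\int_0^t\!\!\int_0^1\sigma(v)\,\P(M_{t-r}>v)\,\Xi(dr,dv)\right\},
\end{equation}
where $\zeta$ is the initial fluctuation and $\Xi$ a space-time white noise. Two consequences follow.
\begin{itemize}
\item If $\sigma>0$ on the open interval $(0,1)$, the limit is Gaussian and the bias is $o(N^{-1/2})$ (Theorem \ref{gauss}).
\item For smooth $\sigma\not\equiv0$, this condition is necessary if the conclusion is to hold for all drifts and initial laws. One interior zero is enough for the bias to be as large as the statistical error (Theorem \ref{counter}).
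\end{itemize}
We work in continuous time and do not treat the Euler scheme. In the Gaussian case, we do not claim the rate $N^{-1}$ for the bias.

Limits given by an infimum over optimizers were found by Sepp\"al\"ainen \cite{Sep} and Rezakhanlou \cite{Rez} for totally asymmetric particle systems. There the limit equation is of first order, the optimizers are those of the Hopf-Lax formula, and only the initial noise survives. In \eqref{informal}, the dynamical noise both creates the second order term of \eqref{pde} and contributes to the limit. Our control problem is a relative of the martingale transport problems of \cite{BBHK,HT}, and a link between such problems and porous medium equations already appears in \cite{HT}. We borrow the reordered system and its contraction property from \cite{J,JR}, the use of convex envelopes from \cite{BG}, and the comparison with the order statistics of independent diffusions from \cite{KS}.

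The proof does not linearize \eqref{pde}. It combines two observations. First, $G^N(t,u)$ is a concave function of the initial positions and of the coefficients. Second, independent copies of the nonlinear diffusion have no bias, and they form a rank-based system whose coefficients are perturbed by a centred random term of size $N^{-1/2}$. We add a large deterministic perturbation, which selects one optimizer and makes the concave function almost affine. This gives the upper bound in \eqref{informal}. The lower bound then comes from the fact that an inequality between two centred random variables is an equality.

Section 2 contains the statements. Section 3 studies the reordered system and the control problem. The results are proved in Section 4 and illustrated on the Burgers equation in Section 5.

\subsection*{Notation:}
\begin{itemize}
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ spaces for the Lebesgue measure. $\mathcal W_\rho$ is the Wasserstein distance with index $\rho$.
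\item A vector $y\in\R^N$ is identified with the step function $\sum_ky^k\1_{I_k}$, and $\Pi_N$ is the orthogonal projection of $L^2(0,1)$ onto these functions. The orthogonal projection of $\R^N$ onto the cone $\{y^1\le\dots\le y^N\}$ is denoted by $\proj$.
\item For $y\in L^1(0,1)$, we set $\I y(u)=\int_0^uy(v)\,dv$. The largest convex minorant of a function $f$ on $[0,1]$ is denoted by $\env f$.
\item $Q_0$ is the quantile function of $m$, $G_0=\I Q_0$, and $E_+=\{v\in(0,1):\sigma(v)>0\}$.
\item $C$ is a finite constant which does not depend on $N$ and may change from line to line.
\end{itemize}

\section{Main results}

The following assumption is in force throughout.

\medskip\noindent\textbf{(H)} \emph{The measure $m$ has a finite moment of some order $\rho>2$. The functions $b$ and $\sigma\ge0$ are continuous on $[0,1]$ and locally Lipschitz on $(0,1)$, and for some $\kappa\in(0,1]$,}
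$$|b'(v)|+|\sigma'(v)|\le C\,(v(1-v))^{\kappa-1}\quad\text{a.e.}$$
It allows all Lipschitz coefficients, and $A(u)=u^q$ for every $q>1$.

\subsection{The particle system and its limit}

We define the particle system through its increasing reordering $Y^1_t\le\dots\le Y^N_t$, which solves
\begin{equation}\label{refl}
dY^k_t=b_k\,dt+\sigma_k\,d\beta^k_t+dL^{k-1}_t-dL^k_t,\qquad 1\le k\le N.
\end{equation}
Here $\beta$ is an $N$-dimensional Brownian motion and $L^0=L^N=0$. The other $L^k$ are continuous, nondecreasing, and increase only when $Y^k=Y^{k+1}$. This normally reflected equation has a unique strong solution \cite{Tan}. When all the $\sigma_k$ are positive, \eqref{part} has a unique weak solution \cite{BP}, and its order statistics solve \eqref{refl} (see Section \ref{secreorder}). We set
$$\mu^N_t=\frac1N\sum_{k=1}^N\delta_{Y^k_t},\qquad G^N(t,\cdot)=\I Y_t.$$
All the systems are built from one white noise $\Xi$ on $\R_+\times[0,1]$, by taking $\beta^k_t=\sqrt N\,\Xi([0,t]\times I_k)$.

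Let $w$ be a real Brownian motion on an auxiliary space. A \emph{control} for $(t,u)\in\R_+\times[0,1]$ is a martingale $M_r=u+\int_0^r\gamma\,dw$, $r\in[0,t]$, in the filtration of $w$, with values in $[0,1]$. We define
\begin{equation}\label{control}
J(M)=\E\left[G_0(M_t)+\int_0^t\big(B(M_r)-\sigma(M_r)\gamma_r\big)\,dr\right],\qquad G(t,u)=\inf_MJ(M).
\end{equation}
We call data $(b,\sigma,m)$ \emph{regular} if $b$ and $\sigma$ are smooth, $\sigma>0$ on $[0,1]$, and $m$ is the convolution of a compactly supported law with a nondegenerate Gaussian law. For such data, \eqref{pde} has a classical solution.

\begin{prop}\label{limit}
The function $G$ is continuous, and convex in $u$. Let $\mu_t$ be the law with quantile function $Q(t,\cdot)=\partial_uG(t,\cdot)$, and $F(t,\cdot)$ its cumulative distribution function. If regular data converge to $(b,\sigma,m)$, uniformly for the coefficients and in $\mathcal W_2$ for the initial law, then the classical solutions at time $t$ converge weakly to $F(t,\cdot)$.
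\end{prop}

Thus $F$ is the vanishing viscosity solution of \eqref{pde}. We will not need its characterization by entropy inequalities, for which we refer to \cite{Car}.

\subsection{Initialization error}

Set $\zeta^N=\sqrt N\,(G^N(0,\cdot)-G_0)$. We assume:

\medskip\noindent\textbf{(I)} \emph{The initial positions are independent of $\Xi$, and $\E\|\zeta^N-\zeta\|_\infty\to0$ for a random continuous function $\zeta$ with $\E\|\zeta\|_\infty<\infty$.}

\medskip The next statement concerns the two initializations used in \cite{BJ}.

\begin{prop}\label{init}
Assumption (I) holds
\begin{itemize}
\item with $\zeta=0$, for the deterministic positions $Y^k_0=Q_0(\frac{2k-1}{2N})$;
\item on a suitable probability space, for positions i.i.d.\ according to $m$, provided the support of $m$ is an interval. In this case $\zeta(u)=-\int_\R\1_{\{F_0(y)<u\}}\mathfrak B(F_0(y))\,dy$, where $\mathfrak B$ is a Brownian bridge.
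\end{itemize}
\end{prop}

\subsection{Fluctuations}

Fix $t>0$ and $u\in[0,1]$. With a control $M$ we associate the law $\nu_M$ of $M_t$ and the function
$$p_M(r,v)=\P(M_{t-r}>v),\qquad (r,v)\in[0,t]\times(0,1).$$
Let $\OO(t,u)$ be the set of limits $(\nu,p)$ of $(\nu_M,p_M)$ along minimizing sequences in \eqref{control}, for the weak convergence of $\nu_M$ and the $L^2$ convergence of $p_M$. We will see that it is not empty. We define
\begin{equation}\label{defZ}
\Lambda(p)=\int_0^t\!\!\int_0^1\sigma(v)p(r,v)\,\Xi(dr,dv),\qquad
Z(t,u)=\operatorname*{ess\,inf}_{(\nu,p)\in\OO(t,u)}\left\{\int\zeta\,d\nu+\Lambda(p)\right\}.
\end{equation}
Equivalently, one may take the infimum over any countable dense subset of $\OO(t,u)$. Our main result is the following.

\begin{thm}\label{main}
Assume (H) and (I). Let $t>0$ and $Z^N=\sqrt N\,(G^N-G)$.
\begin{enumerate}
\item[(i)] If $Q(t,\cdot)$ is continuous at $u\in(0,1)$, then $Z(t,u)$ is integrable and
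$$\lim_{N\to\infty}\E\left|Z^N(t,u)-Z(t,u)\right|=0.$$
\item[(ii)] If the support of $\mu_t$ is an interval, then $Z(t,\cdot)$ has a continuous version and
$$\lim_{N\to\infty}\E\sup_{u\in[0,1]}\left|Z^N(t,u)-Z(t,u)\right|=0.$$
\end{enumerate}
\end{thm}

Statement (i) excludes at most countably many $u$, which correspond to gaps in the support of $\mu_t$. Shocks of $F$ are flat parts of $Q$ and are covered by both statements. Since the convergence holds in $L^1$, it holds jointly at finitely many points $(t,u)$.

\begin{cor}\label{test}
In case (ii), for every $\varphi\in C^2_c(\R)$,
$$\sqrt N\int\varphi\,d(\mu^N_t-\mu_t)\longrightarrow-\int_\R\varphi''(y)\,Z(t,F(t,y))\,dy\quad\text{in }L^1.$$
\end{cor}

\begin{remark}
By \eqref{L2} below, the results are unchanged if the vectors $(b_k)$ and $(\sigma_k)$ are modified by $o(N^{-1/2})$ in $L^2(0,1)$. One may for instance use $b(k/N)$ and $\sigma(k/N)+c_N$ with $c_N=o(N^{-1/2})$.
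\end{remark}

\subsection{Weak error}

In this subsection, (I) holds with $\zeta$ centred Gaussian, possibly zero, as in Proposition \ref{init}.

\begin{cor}\label{bias}
At every point $(t,u)$ as in Theorem \ref{main}(i),
$$\E\,G^N(t,u)-G(t,u)=\frac{\E Z(t,u)}{\sqrt N}+o\left(\frac1{\sqrt N}\right),\qquad \E Z(t,u)\le0.$$
Moreover the following are equivalent: $\E Z(t,u)=0$; $Z(t,u)$ is Gaussian; the random variables between braces in \eqref{defZ} are all a.s.\ equal.
\end{cor}

\begin{thm}\label{gauss}
Assume that $\sigma>0$ on $(0,1)$. Then $G$ is $C^{1,2}$ on $(0,\infty)\times(0,1)$ with $\partial_{uu}G>0$, so that Theorem \ref{main}(ii) applies for all $t>0$. Let $M^*$ solve
$$dM^*_r=\gamma^*(t-r,M^*_r)\,dw_r,\qquad M^*_0=u,\qquad \gamma^*=\sigma/\partial_{uu}G,$$
with absorption at $0$ and $1$. Then
\begin{equation}\label{gaussZ}
Z(t,u)=\int\zeta\,d\nu_{M^*}+\Lambda(p_{M^*}).
\end{equation}
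In particular $Z$ is a centred Gaussian field, and $\E\int\varphi\,d(\mu^N_t-\mu_t)=o(N^{-1/2})$ for all $\varphi\in C^2_c(\R)$.
\end{thm}

Formally, \eqref{gaussZ} solves $\partial_tZ=\frac12(\gamma^*)^2\partial_{uu}Z+\int_0^u\sigma(v)\,\Xi(t,v)\,dv$, which is the equation of \cite{KS} in quantile variables.

\begin{thm}\label{counter}
Assume that $\sigma\not\equiv0$ has a Lipschitz continuous derivative on $[0,1]$ and vanishes at some $u_0\in(0,1)$. Choose
$$B(u)=\frac12\,u(1-u)\,\sigma(u),\qquad Q_0(u)=\int_{1/2}^u\frac{\sigma(v)}{v(1-v)}\,dv.$$
Then $\mu_t=m$ for all $t$. For all $t>0$ and $u\in(0,1)$, $Z(t,u)$ is not Gaussian and $\E Z(t,u)<0$. Consequently, for each $t>0$ there is $\varphi\in C^\infty_c(\R)$ such that $\sqrt N\,\E\int\varphi\,d(\mu^N_t-\mu_t)$ has a nonzero limit, and
$$\liminf_{N\to\infty}\sqrt N\,\mathcal W_1\big(\E[\mu^N_t],\mu_t\big)>0.$$
\end{thm}

For example, the polynomial coefficient $\sigma(u)=(u-\frac12)^2$ gives a continuous stationary solution for which the weak rate $N^{-1}$ of \cite{BJ} fails.

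\section{Dynamics of the reordered particle system and variational formulations}

From now on $t>0$ and $u\in(0,1)$ are fixed, unless stated otherwise.

\subsection{The reordered system}\label{secreorder}

For $y\in\R^N$ and a continuous path $\omega:[0,t]\to\R^N$ with $\omega_0=0$, let $Y$ solve the reflection problem $dY^k=d\omega^k+dL^{k-1}-dL^k$ with $Y_0=\proj y$. We set
$$\G(y,\omega)=\I Y_t(u).$$

If $X^1,\dots,X^N$ are It\^o processes with bounded coefficients which are a.s.\ distinct at almost every time, their order statistics solve this problem with $d\omega^k=\sum_i\1_{\{X^i=Y^k\}}dX^i$ (see \cite{J,JR}). Indeed, the sum of the $k$ smallest coordinates is a concave function, which is linear near every point where $Y^k<Y^{k+1}$. It\^o's formula applied to its mollifications gives the claim.

Let $Y$ and $\tilde Y$ be driven by $d\omega^k=b^k_r\,dr+\sigma^k_r\,d\beta^k_r$ and $d\tilde\omega^k=\tilde b^k_r\,dr+\tilde\sigma^k_r\,d\beta^k_r$, with adapted coefficients. The reflection terms give a nonpositive contribution to $d\|Y-\tilde Y\|^2$. By It\^o's formula and Gr\"onwall's lemma,
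\begin{equation}\label{L2}
\E\|Y_t-\tilde Y_t\|^2\le e^t\,\E\left[\|Y_0-\tilde Y_0\|^2+\int_0^t\big(\|b_r-\tilde b_r\|^2+\|\sigma_r-\tilde\sigma_r\|^2\big)\,dr\right].
\end{equation}

Let $\K$ be the set of measurable functions $p:[0,t]\times(0,1)\to[0,1]$ such that $p(r,\cdot)$ is nonincreasing for each $r$, and $r\mapsto\int_0^vp(r,v')\,dv'$ is nondecreasing for each $v$. This set is compact in $L^2$. Indeed, by Helly's theorem the primitives converge pointwise along a subsequence, and since they are concave in $v$, their derivatives converge almost everywhere.

\begin{lem}\label{concave}
The function $\G$ is concave in $(y,\omega)$, and
\begin{equation}\label{supnorm}
|\G(y,\omega)-\G(y',\omega)|\le\|\I(y-y')\|_\infty.
\end{equation}
For each $(y,\omega)$ there is $p\in\K$, constant in $v$ on each $I_k$, such that for all $g\in L^2((0,t)\times(0,1))$,
\begin{equation}\label{supergrad}
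\G\Big(y,\omega+\int_0^\cdot\Pi_Ng(r,\cdot)\,dr\Big)\le\G(y,\omega)+\langle g,p\rangle.
\end{equation}
\end{lem}

\begin{proof}
Call \emph{averaging} a symmetric linear map $T$ which splits $\{1,\dots,N\}$ into blocks of consecutive indices and replaces a vector by its mean on each block. The function $\I(Ty)$ is obtained from $\I y$ by replacing arcs by chords. It is classical that $\I(\proj y)=\env\I y$. Hence $\I(Ty)\ge\I(\proj y)$, with equality at $1$, and with equality everywhere for some $T$. By summation by parts, for every nonincreasing vector $p$,
$$\langle\proj y,p\rangle=\min_T\langle y,Tp\rangle.$$
Moreover $Tp$ is nonincreasing and $\I(Tp)\le\I p$.

Let $t_i=it/n$, $y_0=\proj y$ and $y_i=\proj(y_{i-1}+\omega_{t_i}-\omega_{t_{i-1}})$. This solves the reflection problem for a step approximation of $\omega$, so $y_n\to Y_t$ as $n\to\infty$ \cite{Tan,DI}. By backward induction,
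$$\I y_n(u)=\min_{T_0,\dots,T_n}\Big\{\langle y,p_0\rangle+\sum_{i=1}^n\langle\omega_{t_i}-\omega_{t_{i-1}},p_i\rangle\Big\},\qquad p_i=T_i\cdots T_n\Pi_N\1_{(0,u)}.$$
A minimum of linear functions is concave. Since $p_0$ is nonincreasing with values in $[0,1]$, we have $|\langle y-y',p_0\rangle|\le\|\I(y-y')\|_\infty$. For a minimizer, the function equal to $p_i$ on $(t_{i-1},t_i]$ belongs to $\K$ and satisfies the discrete version of \eqref{supergrad}. We let $n\to\infty$ and use the compactness of $\K$.
\end{proof}

\subsection{The control problem}

We need coefficients which depend on time. In \eqref{control}, $B$ and $\sigma$ are then evaluated at $(t-r,M_r)$, and regular data are also smooth in time. Every control satisfies $\E\int_0^t\gamma_r^2\,dr\le1$. Therefore the values associated with two sets of data satisfy
\begin{equation}\label{stab}
|G-\tilde G|(t,u)\le\|G_0-\tilde G_0\|_\infty+t\,\|b-\tilde b\|_\infty+\sqrt t\,\|\sigma-\tilde\sigma\|_\infty.
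\end{equation}

\begin{lem}\label{verif}
Let $H$ be continuous on $[0,t]\times[0,1]$ and $C^{1,2}$ on $(0,t]\times(0,1)$, with $\partial_{uu}H>0$ and
\begin{equation}\label{HJB}
\partial_tH=B-\frac{a}{\partial_{uu}H}.
\end{equation}
Assume that $H(0,\cdot)=G_0$, $H(\cdot,0)=0$ and $\partial_tH(\cdot,1)=B(\cdot,1)$. Then for every control,
\begin{equation}\label{defect}
J(M)=H(t,u)+\frac12\,\E\int_0^t\1_{\{0<M_r<1\}}\,\partial_{uu}H\,\Big(\gamma_r-\frac{\sigma}{\partial_{uu}H}\Big)^2dr,
\end{equation}
the functions being evaluated at $(t-r,M_r)$. The identity remains true if $\gamma_r$ is replaced by $|\gamma_r|$ in the integrands on both sides.
\end{lem}

\begin{proof}
While $M$ is in $(0,1)$, the drift of $H(t-r,M_r)+\int_0^r(B-\sigma\gamma)$ is $\frac{\sigma^2}{2\partial_{uu}H}+\frac12\partial_{uu}H\,\gamma^2-\sigma\gamma$, which is the square in \eqref{defect}. Once $M$ reaches $0$ or $1$ it stays there, and this process is constant. We localize, and pass to the limit by dominated and monotone convergence. The computation with $|\gamma|$ is the same.
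\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
For regular data, \eqref{pde} has a smooth solution $F$ with bounded derivatives \cite[Chapter V, Theorem 8.1]{LSU}. By uniqueness for the linear Fokker-Planck equation, $F(r,\cdot)$ is the cumulative distribution function at time $r$ of the diffusion
\begin{equation}\label{nl}
dX_r=b(r,F(r,X_r))\,dr+\sigma(r,F(r,X_r))\,dW_r,\qquad X_0\sim m.
\end{equation}
The density $\partial_xF$ is positive and tends to $0$ at infinity, uniformly on bounded time intervals. The integrated quantile function $H$ is the Legendre transform of $y\mapsto\int_{-\infty}^yF(r,x)\,dx$, whose time derivative is $a(F)\partial_xF-B(F)$. Hence $H$ satisfies the assumptions of Lemma \ref{verif}. The feedback $\sigma/\partial_{uu}H$ is smooth in $(0,1)$ and, with absorption at the boundary, defines a control. So $H=G$ for regular data.

For general data, \eqref{stab} shows that $G$ is the locally uniform limit of the functions associated with any regular approximation. It is thus continuous and convex in $u$, and the quantile functions converge at the continuity points of $Q(t,\cdot)$.
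\end{proof}

We now differentiate $G(t,u)$ with respect to the data. A perturbation of $(Q_0,b,\sigma)$ is an element $x=(q,g,s)$ of the Hilbert space
$$\HH=L^2(0,1)\times L^2((0,t)\times(0,1))\times L^2((0,t)\times E_+).$$
We call $x$ \emph{smooth} if its components are smooth with compact support. For smooth $x$ and a control $M$, we set
$$\langle x,\pi_M\rangle=\E[\I q(M_t)]+\langle g,p_M\rangle-\E\int_0^ts(t-r,M_r)\gamma_r\,dr.$$
We will also use the seminorm
$$|x|_*=\|q\|+\sup_{p\in\K}|\langle g,p\rangle|+\|s\|\le C\|x\|.$$

\begin{lem}\label{sens}
We have $p_M\in\K$ and $|\langle x,\pi_M\rangle|\le|x|_*$, so that $\pi_M$ defines an element of $\HH$. Let
$$V(x)=\inf_M\{J(M)+\langle x,\pi_M\rangle\},$$
and let $\widehat\OO$ be the set of weak limits of $\pi_M$ along minimizing sequences of $J$. Then
\begin{equation}\label{defD}
D(x):=\lim_{\varepsilon\downarrow0}\frac{V(\varepsilon x)-V(0)}\varepsilon=\min_{\pi\in\widehat\OO}\langle x,\pi\rangle.
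\end{equation}
For smooth $x$, $V(x)$ is the value of \eqref{control} with $(G_0,b,\sigma)$ replaced by $(\env(G_0+\I q),b+g,\sigma+s)$.
\end{lem}

\begin{proof}
The quantity $\int_0^vp_M(r,v')\,dv'=\E[M_{t-r}\wedge v]$ is nondecreasing in $r$, so $p_M\in\K$. Apply Lemma \ref{verif}, with $|\gamma|$, to the regular data $(0,\sqrt{s^2+\delta},\mathcal N(0,\delta))$. For these data $G_0\le0$, so
$$\E\int_0^t|s(t-r,M_r)\gamma_r|\,dr\le-H(t,u)\le\E[X_t^2]^{1/2}=\big(\delta+t\delta+\|s\|^2\big)^{1/2}.$$
Letting $\delta\to0$ gives the bound on $\pi_M$.

Clearly $V(\varepsilon x)\le V(0)+\varepsilon\langle x,\pi\rangle$ for $\pi\in\widehat\OO$. Conversely, let $M^\varepsilon$ be optimal for $V(\varepsilon x)$ up to $\varepsilon^2$. Then $J(M^\varepsilon)\to V(0)$ and $V(\varepsilon x)-V(0)\ge\varepsilon\langle x,\pi_{M^\varepsilon}\rangle-\varepsilon^2$. Taking a weak limit point of $\pi_{M^\varepsilon}$ proves \eqref{defD}.

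It remains to see that a continuous terminal cost $f$ and its envelope $\env f$ give the same value. Given a control $M$, we modify it on $[t-\delta,t]$ as follows. If $M_{t-\delta}$ lies in a connected component of $\{f>\env f\}$, the martingale is sent to the two endpoints of this component. Otherwise it is frozen. The terminal cost becomes $\E[\env f(M_{t-\delta})]\le\E[\env f(M_t)]$, and the running cost changes by $O(\sqrt\delta)$.
\end{proof}

By compactness, $\widehat\OO$ and $\OO(t,u)$ are not empty. The first two components of the elements of $\widehat\OO$ are exactly the pairs $(v\mapsto\nu((v,1]),\,p)$ with $(\nu,p)\in\OO(t,u)$. The function $D$ is concave, positively homogeneous, and $1$-Lipschitz for $|\cdot|_*$.

\section{Proofs of the results in Section 2}

We will use the following elementary bound. If $Q\in L^\rho(0,1)$ is nondecreasing, and $y^k$ is the average of $Q$ on $I_k$, its value at the midpoint of $I_k$, or its value at a uniform random point of $I_k$, then
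\begin{equation}\label{quant}
\E\|y-Q\|_{L^1}\le CN^{1/\rho-1}\|Q\|_{L^\rho}.
\end{equation}
Indeed, the interior cells contribute at most $(Q(1-\frac1N)-Q(\frac1N))/N$, and $|Q(v)|\le\|Q\|_{L^\rho}(v\wedge(1-v))^{-1/\rho}$ bounds this quantity as well as the contribution of the two extreme cells. Note that $N^{1/\rho-1}=o(N^{-1/2})$.

\subsection{Convergence of the fluctuations}

We assume that $Q(t,\cdot)$ is continuous at $u$. For $x=(q,g,s)\in\HH$, we perturb the particle system by $x/\sqrt N$ and set
$$\Phi_N(x)=\sqrt N\,\big(\G(y,\omega)-G(t,u)\big),$$
where
$$y=\Pi_N\Big(Q_0+\frac q{\sqrt N}\Big),\qquad d\omega^k_r=\Pi_N\Big(b+\frac{g(r,\cdot)}{\sqrt N}\Big)^k dr+\Pi_N\Big(\sigma+\frac{s(r,\cdot)}{\sqrt N}\Big)^k d\beta^k_r.$$
We also set
$$\Lambda_N(p)=\frac1{\sqrt N}\sum_{k=1}^N\int_0^t\sigma_k\,\big(\Pi_Np(r,\cdot)\big)^k\,d\beta^k_r.$$
These definitions make sense on any filtered space carrying a Brownian motion $\beta$. Statements on $\Phi_N$ and $\Lambda_N$ at deterministic arguments involve only the law of $\beta$, so they transfer from one space to another.

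We allow $g$ and $s$ to be random, with $s$ adapted, while $q$ is always deterministic. We call $x$ \emph{adapted} if $g$ is adapted too. By Lemma \ref{concave}, $\Phi_N$ satisfies the concavity inequality a.s.\ along any segment of such perturbations. If $x$ is adapted, then
\begin{equation}\label{lip}
\E|\Phi_N(x)-\Phi_N(x')|\le C\,\big(\E|x-x'|_*^2\big)^{1/2}.
\end{equation}
To see this, change first $(q,s)$ using \eqref{L2}, and then $g$ using \eqref{supergrad}.

A sequence $(z_N)$ of adapted perturbations with $\sup_N\E\|z_N\|^2<\infty$ is called \emph{almost finite} if, for each $\delta>0$, there are perturbations $z_N'$ with values in a fixed finite subset of $\HH$, and with adapted third component, such that $\limsup_N\E|z_N-z'_N|_*^2\le\delta$. This property is preserved by scalar multiplication and by addition of a fixed element of $\HH$.

The next proposition, proved in Section \ref{secindep}, expresses that independent particles have no bias.

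\begin{prop}\label{indep}
There is a constant $C_1$ with the following property. For each smooth $x\in\HH$ there exist, on suitable filtered spaces, an almost finite sequence $(f_N)$ and real random variables $\xi_N$ such that
$$\E f_N=0,\qquad\E\xi_N=0,\qquad\limsup_N\E\big[\|f_N\|^2+\xi_N^2\big]\le C_1,$$
and
$$\lim_{N\to\infty}\E\left|\Phi_N(x+f_N)-D(x)-\xi_N\right|=0.$$
\end{prop}

\subsubsection{Proof of Theorem \ref{main}(i)}

We write $R_N\le R_N'+o(1)$ when $\E(R_N-R_N')^+\to0$.

\medskip\noindent\emph{Step 1: a priori bound.} By Proposition \ref{indep} and \eqref{lip}, there is a constant $C_0$ such that
\begin{equation}\label{apriori}
\limsup_N\E|\Phi_N(x)-D(x)|\le C_0
\end{equation}
for all smooth $x$. By density, this holds for all $x\in\HH$. It is essential that $C_0$ does not depend on $x$.

\medskip\noindent\emph{Step 2: lower bound on increments.} Let $(y_N)$ be adapted with $\sup_N\E\|y_N\|^2<\infty$, and let $(z_N)$ be almost finite. We claim that
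\begin{equation}\label{incr}
\Phi_N(y_N)+D(z_N)\le\Phi_N(y_N+z_N)+o(1).
\end{equation}
Suppose first that $z_N=z$ is deterministic. For $\lambda\ge1$, concavity gives
$$\Phi_N(y_N+z)-\Phi_N(y_N)\ge\frac{\Phi_N(y_N+\lambda z)-\Phi_N(y_N)}\lambda.$$
By \eqref{lip}, \eqref{apriori} and $D(\lambda z)=\lambda D(z)$, the upper limit of the $L^1$ distance between the right-hand side and $D(z)$ is at most $C/\lambda$. Letting $\lambda\to\infty$ proves the claim in this case.

If $z_N$ takes values in a fixed finite set, then $\Phi_N(y_N+z_N)=\Phi_N(y_N+z)$ a.s.\ on $\{z_N=z\}$, by locality of the stochastic integral. Summing over the values of $z$ gives \eqref{incr}. The general case follows from \eqref{lip} and the Lipschitz continuity of $D$ for $|\cdot|_*$.

\medskip\noindent\emph{Step 3: selection of an optimizer.} Let $x_0$ be a point where $D$ is Fr\'echet differentiable, with gradient $\pi$. Any minimizer in \eqref{defD} at $x_0$ is a supergradient of $D$, so $\pi\in\widehat\OO$. Let $p\in\K$ be its second component. For $\lambda\ge1$, we choose a smooth $x_\lambda$ with $\|x_\lambda-\lambda x_0\|\le1$ and set
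$$\Psi_N=\Phi_N(x_\lambda)-D(x_\lambda).$$
In this step, $R\approx R'$ means that $\lim_{\lambda\to\infty}\limsup_N\E|R-R'|=0$.

For each $\lambda$, let $(z_N)$ be almost finite, with $\limsup_N\E\|z_N\|^2$ bounded uniformly in $\lambda$. By concavity, and then by \eqref{incr} with base point $0$ and increment $x_\lambda+\sqrt\lambda z_N$,
\begin{align*}
\Phi_N(x_\lambda+z_N)-\Phi_N(x_\lambda)&\ge\frac{\Phi_N(x_\lambda+\sqrt\lambda z_N)-\Phi_N(x_\lambda)}{\sqrt\lambda}\\
&\ge\frac{D(x_\lambda+\sqrt\lambda z_N)-D(x_\lambda)}{\sqrt\lambda}+\frac{\Phi_N(0)-\Psi_N}{\sqrt\lambda}-o(1).
\end{align*}
The second fraction in the last line is $\approx0$ by \eqref{apriori}. By homogeneity and differentiability, the first one differs from $\langle z_N,\pi\rangle$ by at most $C/\sqrt\lambda+\|z_N\|\,\epsilon(\|z_N\|/\sqrt\lambda)$, where $\epsilon$ is bounded and tends to $0$ at $0$. It is therefore $\approx\langle z_N,\pi\rangle$. We apply the same bound to $-z_N$ and use $\Phi_N(x_\lambda+z_N)+\Phi_N(x_\lambda-z_N)\le2\Phi_N(x_\lambda)$. This gives
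\begin{equation}\label{affine}
\Phi_N(x_\lambda+z_N)-\Phi_N(x_\lambda)\approx\langle z_N,\pi\rangle.
\end{equation}

We use \eqref{affine} twice. First, we take for $z_N$ the sequence $f_N$ associated with $x_\lambda$ by Proposition \ref{indep}. Then $\Psi_N\approx\xi_N-\langle f_N,\pi\rangle$, and the right-hand side is centred. Hence $\E\Psi_N\approx0$.

Next, let $p_N\in\K$ be given by \eqref{supergrad} at the point $(y,\omega)$ which defines $\Phi_N(x_\lambda)$. For deterministic $z=(0,g,0)$,
$$\Phi_N(x_\lambda+z)-\Phi_N(x_\lambda)\le\langle g,p_N\rangle\le\Phi_N(x_\lambda)-\Phi_N(x_\lambda-z),$$
and both bounds are $\approx\langle g,p\rangle$. Since $\K$ is compact, for each $\delta>0$ there are finitely many $g_i$ such that $\|p'-p\|\le\delta+\sum_i|\langle g_i,p'-p\rangle|$ for all $p'\in\K$. As $\K$ is bounded, it follows that $\|p_N-p\|^2\approx0$.

Let $s_\lambda$ be the third component of $x_\lambda$ and $\tilde\sigma=\Pi_N(\sigma+s_\lambda/\sqrt N)$. Shifting $\beta$ by $\int_0^\cdot h$ amounts to adding $\sqrt N\tilde\sigma h$ to the second component of $x_\lambda$. By \eqref{supergrad}, $\Psi_N$ is Lipschitz along such shifts, and its gradient, where it exists, has coordinates $N^{-1/2}\tilde\sigma^kp_N^k$. The Gaussian Poincar\'e inequality (Lemma \ref{poinc}) gives
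$$\operatorname{Var}\big(\Psi_N-\Lambda_N(p)\big)\le\E\big\|\tilde\sigma\,p_N-(\Pi_N\sigma)(\Pi_Np)\big\|^2\approx0.$$
Together with $\E\Psi_N\approx0$, this proves that
\begin{equation}\label{ident}
\Psi_N\approx\Lambda_N(p).
\end{equation}

\medskip\noindent\emph{Step 4: upper bound.} For deterministic $z$, \eqref{incr} gives $\Phi_N(z)\le\Phi_N(x_\lambda+z)-D(x_\lambda)+o(1)$. By \eqref{affine} and \eqref{ident}, the right-hand side is $\approx\Lambda_N(p)+\langle z,\pi\rangle$. Since $\Phi_N(z)$ does not depend on $\lambda$, we obtain
\begin{equation}\label{upper}
\Phi_N(z_N)\le\Lambda_N(p)+\langle z_N,\pi\rangle+o(1)
\end{equation}
for $z_N=z$. As in Step 2, this extends to every almost finite sequence.

\medskip\noindent\emph{Step 5: lower bound.} By Lemma \ref{asplund}, $D$ is Fr\'echet differentiable at the points of a dense sequence $(x^i)$. Let $\pi_i\in\widehat\OO$ be the gradients and $p_i$ their second components. Since $D(x^i)=\langle x^i,\pi_i\rangle$, the functions $D_n=\min_{i\le n}\langle\cdot,\pi_i\rangle$ decrease to $D$. They are all $1$-Lipschitz for $|\cdot|_*$. Hence, for every almost finite sequence,
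\begin{equation}\label{Dn}
\lim_n\limsup_N\E\,(D_n-D)(z_N)=0.
\end{equation}

Let now $f_N$ and $\xi_N$ be given by Proposition \ref{indep} for $x=0$. By \eqref{upper},
$$\xi_N\le\Lambda_N(p_i)+\langle f_N,\pi_i\rangle+o(1).$$
Both sides are centred. Therefore, for every $i$,
\begin{equation}\label{equality}
\E\left|\xi_N-\langle f_N,\pi_i\rangle-\Lambda_N(p_i)\right|\to0.
\end{equation}
For deterministic $z$, \eqref{incr} with base point $f_N$ and increment $z-f_N$ gives
$$\Phi_N(z)\ge\min_{i\le n}\big\{\xi_N-\langle f_N,\pi_i\rangle+\langle z,\pi_i\rangle\big\}-(D_n-D)(z-f_N)-o(1).$$
Combining this with \eqref{upper}, \eqref{Dn} and \eqref{equality}, we get
$$\lim_n\limsup_N\E\Big|\Phi_N(z)-\min_{i\le n}\big\{\Lambda_N(p_i)+\langle z,\pi_i\rangle\big\}\Big|=0.$$

On the space of the white noise, $\Lambda_N(p)\to\Lambda(p)$ in $L^2$. So the decreasing sequence $\min_{i\le n}\{\Lambda(p_i)+\langle z,\pi_i\rangle\}$ is Cauchy in $L^1$, and $\Phi_N(z)$ converges in $L^1$ to its limit. Every $\pi\in\widehat\OO$ satisfies $\langle\cdot,\pi\rangle\ge\inf_i\langle\cdot,\pi_i\rangle$, so it lies in the closed convex hull of the $\pi_i$ by the Hahn-Banach theorem. Since $\Lambda$ is linear and continuous, we conclude that
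\begin{equation}\label{convPhi}
\Phi_N(z)\longrightarrow\operatorname*{ess\,inf}_{\pi\in\widehat\OO}\{\Lambda(p)+\langle z,\pi\rangle\}\quad\text{in }L^1,
\end{equation}
where $p$ is the second component of $\pi$.

\medskip\noindent\emph{Step 6: initial positions.} Suppose first that they are deterministic. Given $\delta>0$, we choose a smooth $q$ with $\|\zeta-\I q\|_\infty\le\delta$. By \eqref{supnorm} and \eqref{quant}, $|Z^N(t,u)-\Phi_N(q,0,0)|\le\delta+o(1)$. The limit in \eqref{convPhi} for $z=(q,0,0)$ is within $\delta$ of $Z(t,u)$. This proves (i).

For random positions, we condition on them, along subsequences for which $\zeta^N\to\zeta$ a.s. The conditional expectation of $|Z^N-Z|(t,u)$ is bounded by $C+\|\zeta^N\|_\infty+\|\zeta\|_\infty$, which is uniformly integrable. \qed

\subsubsection{Proof of Proposition \ref{indep}}\label{secindep}

\emph{Construction.} Let $x=(q,g,s)$ be smooth. For large $N$ we have $\sigma+s/\sqrt N\ge0$. We choose regular data $(\bar b_N,\bar\sigma_N,\bar m_N)$ such that
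\begin{itemize}
\item $\bar b_N$ and $\bar\sigma_N$ are uniformly within $N^{-2}$ of $b+g/\sqrt N$ and $\sigma+s/\sqrt N$;
\item the quantile function of $\bar m_N$ is within $N^{-2}$, in $L^\rho$, of the derivative of $\env(G_0+\I q/\sqrt N)$.
\end{itemize}
This derivative is obtained by averaging $Q_0+q/\sqrt N$ on intervals, which does not increase the $L^\rho$ norm. Let $F_N,Q_N,G_N$ be associated with the classical solution for these data. The moments of order $\rho$ of $F_N(r,\cdot)$, $r\le t$, are bounded for large $N$ by a constant independent of $x$. By \eqref{stab}, $G_N\to G$ uniformly on $[0,t]\times[0,1]$, and by Lemma \ref{sens},
\begin{equation}\label{detlimit}
\sqrt N\,(G_N-G)(t,u)\to D(x).
\end{equation}

Let $X^1,\dots,X^N$ be independent solutions of the linear equation in \eqref{nl} for these data. We start $X^i$ from the image by $Q_N(0,\cdot)$ of a uniform point of $I_i$. The average of the laws of the $X^i_r$ has cumulative distribution function $F_N(r,\cdot)$. So the variables $U^i_r=F_N(r,X^i_r)$ are independent, and the average of their laws is uniform on $[0,1]$. The empirical process
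$$e_N(r,v)=\sqrt N\Big(\frac1N\sum_{i=1}^N\1_{\{U^i_r\le v\}}-v\Big)$$
is adapted and centred, with $\E e_N(r,v)^2\le v(1-v)$ and $\E e_N(r,v)^4\le C$. We set
$$f_N=-(0,\;b'e_N,\;\sigma'e_N).$$
Since $\sigma'=0$ a.e.\ outside $E_+$, $f_N$ takes values in $\HH$. It is centred, and by (H),
$$\E\|f_N\|^2\le t\int_0^1(b'^2+\sigma'^2)(v)\,v(1-v)\,dv<\infty.$$

\medskip\noindent\emph{The coefficients.} Let $\bar Y^k$ and $U^{(k)}$ be the order statistics of the $X^i$ and of the $U^i$. By Section \ref{secreorder}, $\bar Y$ solves the reflection problem driven by
$$\bar b_N(r,U^{(k)}_r)\,dr+\bar\sigma_N(r,U^{(k)}_r)\,d\beta^k_r,\qquad d\beta^k=\sum_i\1_{\{X^i=\bar Y^k\}}dW^i,$$
and $\beta$ is a Brownian motion by L\'evy's characterization. For $v\in I_k$, let $\alpha_N(r,v)=\sqrt N(U^{(k)}_r-v)$. For $y\in\R$ such that $v+y/\sqrt N\in[0,1]$,
\begin{equation}\label{switch}
\alpha_N(r,v)\le y\iff e_N(r,v+y/\sqrt N)+y\ge\sqrt N\,(k/N-v).
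\end{equation}
Bernstein's inequality then gives $\E[\alpha_N(r,v)^4]^{1/4}\le C(\sqrt{v(1-v)}+N^{-1/2})$. The variance of $e_N(r,v+y/\sqrt N)-e_N(r,v)$ is at most $|y|/\sqrt N$. Using \eqref{switch} on a finite grid of values of $y$, as in \cite{Gh}, we deduce that $\alpha_N(r,v)+e_N(r,v)\to0$ in probability, and hence in $L^2$.

It follows that, whenever $b$ is differentiable at $v$,
\begin{equation}\label{taylor}
\E\Big|\sqrt N\big(b(U^{(k)}_r)-b(v)\big)+b'(v)e_N(r,v)\Big|^2\to0,\qquad k=\lceil Nv\rceil.
\end{equation}
Assumption (H) implies $|b(v')-b(v)|\le C|v'-v|(v(1-v))^{\kappa-1}$ for all $v'\in[0,1]$. So, outside $I_1\cup I_N$, the left-hand side of \eqref{taylor} is bounded by the integrable function $C(v(1-v))^{2\kappa-1}$. Its integral over $I_1\cup I_N$ tends to $0$ by continuity of $b$. Thus \eqref{taylor} also holds after integration in $(r,v)$. The same is true for $\sigma$.

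Since $g$ and $s$ are uniformly continuous, the coefficients of $\bar Y$ differ from
$$b+\frac{g-b'e_N}{\sqrt N}\qquad\text{and}\qquad\sigma+\frac{s-\sigma'e_N}{\sqrt N}$$
by $o(N^{-1/2})$ in $L^2(\P\otimes dr\otimes dv)$. As the coefficients of $\bar Y$ are step functions, this remains true after applying $\Pi_N$. By \eqref{quant}, both $\I\bar Y_0$ and $\I\proj\Pi_N(Q_0+q/\sqrt N)$ are within $o(N^{-1/2})$ of $\env(G_0+\I q/\sqrt N)$ in mean uniform norm. Therefore \eqref{supnorm} and \eqref{L2} give
\begin{equation}\label{compare}
\E\Big|\Phi_N(x+f_N)-\sqrt N\big(\I\bar Y_t(u)-G(t,u)\big)\Big|\to0.
\end{equation}

\medskip\noindent\emph{The terminal value.} Let $y_N=Q_N(t,u)$ and
$$\xi_N=-\frac1{\sqrt N}\sum_{i=1}^N\Big((y_N-X^i_t)^+-\E(y_N-X^i_t)^+\Big).$$
This variable is centred, with variance at most $\|Q_N(t,\cdot)\|^2$. We have $G_N(t,u)=uy_N-\frac1N\sum_i\E(y_N-X^i_t)^+$. The proportion of particles below $y_N$ is $\bar u=u+e_N(t,u)/\sqrt N$. Hence
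$$\Big|\sqrt N\big(\I\bar Y_t(u)-G_N(t,u)\big)-\xi_N\Big|=\sqrt N\,\Big|\int_{\bar u}^u(\bar Y_t(v)-y_N)\,dv\Big|\le|e_N(t,u)|\,|\bar Y_t(u)-y_N|.$$
Since $\bar Y_t(u)=Q_N(t,u+\alpha_N(t,u)/\sqrt N)$ and $Q(t,\cdot)$ is continuous at $u$, the last factor tends to $0$ in probability. It is bounded in $L^2$, because $|\bar Y_t(u)|^2\le\|\bar Y_t\|^2/(u\wedge(1-u))$. As $e_N(t,u)$ is bounded in $L^4$, the product tends to $0$ in $L^1$. With \eqref{detlimit} and \eqref{compare}, this proves the convergence stated in the proposition.

\medskip\noindent\emph{Continuity in time of $e_N$ on $E_+$.} Let $P_N=\bar\sigma_N^2/(2\partial_uQ_N)$. Integrating \eqref{HJB} in time gives $\int_0^tP_N(r,v)\,dr\le C$ for all $v$. For $[v_1,v_2]\subset E_+$, the Cauchy-Schwarz inequality gives
$$\Big(\int_{v_1}^{v_2}\bar\sigma_N(r,v)\,dv\Big)^2\le2\big(Q_N(r,v_2)-Q_N(r,v_1)\big)\int_{v_1}^{v_2}P_N(r,v)\,dv.$$
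If $Q(r,\cdot)$ is constant on a neighbourhood of $[v_1,v_2]$, the last integral must tend to infinity. By Fatou's lemma, this happens only for a null set of times $r$. Considering rational $v_1,v_2$, we see that for a.e.\ $r$, $Q(r,\cdot)$ is strictly increasing on $E_+$.

So, for a.e.\ $(r,v)\in(0,t)\times E_+$, the function $Q(r,\cdot)$ is continuous at $v$ and $Q(r,v)$ is not an atom of $\mu_r$. Fix such a point. By independence,
$$\E|e_N(r,v)-e_N(r',v)|^2\le\frac1N\sum_{i=1}^N\P\big(\1_{\{X^i_r\le Q_N(r,v)\}}\ne\1_{\{X^i_{r'}\le Q_N(r',v)\}}\big).$$
As $N\to\infty$ and $r'\to r$, $G_N(r',\cdot)\to G(r,\cdot)$, so that $Q_N(r',v)\to Q(r,v)$ by convexity. Moreover $\E|X^i_r-X^i_{r'}|^2\le C|r-r'|$. The upper limit of the right-hand side is thus at most $\mu_r([Q(r,v)-\delta,Q(r,v)+\delta])$ for every $\delta>0$. Hence
\begin{equation}\label{timecont}
\lim_{r'\to r}\limsup_N\E|e_N(r,v)-e_N(r',v)|^2=0.
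\end{equation}

\medskip\noindent\emph{The sequence $(f_N)$ is almost finite.} Up to an arbitrarily small error in mean square, we may multiply $b'$ by the indicator of a compact subset of $(0,1)$, and $\sigma'$ by that of a compact subset of $E_+$. Both then become bounded.

The norm of $b'e_N$ is then bounded in $L^4(\P)$. Since $\K$ is compact, the balls of $L^2$ are totally bounded for the seminorm $\sup_{p\in\K}|\langle\cdot,p\rangle|$. This settles the second component, whose approximation need not be adapted.

For the third component, we take a fine grid of $[0,t]\times[0,1]$ and replace $e_N(r,v)$ by $e_N(r',v')$, where $r'\le r$ and $v'\le v$ are the closest grid values. By \eqref{timecont}, the bound $\E|e_N(r',v)-e_N(r',v')|^2\le|v-v'|$ and dominated convergence, the upper limit in $N$ of the mean square error tends to $0$ with the mesh. Finally we truncate and round the finitely many variables $e_N(r',v')$, which are bounded in $L^4$. The result is adapted and takes values in a fixed finite set. \qed

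\subsubsection{Proof of Theorem \ref{main}(ii) and of Corollary \ref{test}}

The convergence of $Z^N(t,u)$ is immediate for $u\in\{0,1\}$, and holds for all other $u$ by (i). We bound the modulus of continuity of $Z^N(t,\cdot)$, first for deterministic initial positions. We may work with the construction of Section \ref{secindep} for $x=0$, for which $\|G_N-G\|_\infty\le CN^{-2}$.

Let $q$ be smooth with $\|\zeta-\I q\|_\infty\le\delta$, and let $Y'$ solve \eqref{refl} from $\proj(\bar Y_0+\Pi_Nq/\sqrt N)$. By \eqref{supnorm}, which holds for all $u$ at once, $Z^N(t,\cdot)$ is within $\delta+o(1)$, in mean uniform norm, of
$$\sqrt N\,\I(Y'_t-\bar Y_t)+\sqrt N\,\I(\bar Y_t-Q_N(t,\cdot)).$$
By \eqref{L2}, the first term is $\frac12$-H\"older with a constant bounded in $L^2$.

For the second term, let $I\subset[0,1]$ be a closed interval, $c_I$ the nearest point projection onto $I$, and $\bar F$ the empirical cumulative distribution function of $\bar Y_t$. Then
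$$R_N(I):=\sqrt N\int_I|\bar Y_t(v)-Q_N(t,v)|\,dv=\int_\R\sqrt N\,\big|c_I(\bar F(y))-c_I(F_N(t,y))\big|\,dy.$$
The $L^2(\P)$ norm of the last integrand is at most $\sqrt{F_N(1-F_N)}(t,y)\le C(1+|y|)^{-\rho/2}$. By the fourth moment bound on $e_N$, it tends to $0$ for a.e.\ $y$ such that $F(t,y)\notin I$. Therefore
$$\limsup_N\E[R_N(I)^2]^{1/2}\le\vartheta(I):=\int_\R\1_{\{F(t,y)\in I\}}\sqrt{F(1-F)}(t,y)\,dy.$$
The finite measure $\vartheta$ has no atom, because the support of $\mu_t$ is an interval. For a subdivision of $[0,1]$ into intervals $I$, we get $\limsup_N\E\max_IR_N(I)\le(\sum_I\vartheta(I)^2)^{1/2}$, which tends to $0$ with the mesh.

Together with the pointwise convergence, this shows that $Z^N(t,\cdot)$ is Cauchy in $L^1(\P;C([0,1]))$. The same estimates with $q=0$ and $I=[0,1]$ give $\E\|Z^N(t,\cdot)\|_\infty\le C+\|\zeta^N\|_\infty$. Random initial positions are then handled by conditioning, as in Step 6. This proves (ii).

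For the corollary, let $U(y)=\int(y-x)^+\mu_t(dx)=\max_{u}\{uy-G(t,u)\}$, and define $U^N$ likewise. Then
$$\int\varphi\,d(\mu^N_t-\mu_t)=\int_\R\varphi''(y)\,(U^N-U)(y)\,dy,\qquad\sqrt N\,\|U^N-U\|_\infty\le\|Z^N(t,\cdot)\|_\infty.$$
If $y$ is not an atom of $\mu_t$, the maximum defining $U(y)$ is attained only at $F(t,y)$, so maximizers $u_N$ for $U^N(y)$ converge in probability to $F(t,y)$. Since
$$-Z^N(t,F(t,y))\le\sqrt N\,(U^N-U)(y)\le-Z^N(t,u_N),$$
the middle term converges to $-Z(t,F(t,y))$ in $L^1$. We conclude by dominated convergence. \qed

\subsection{Estimation of the bias}

\subsubsection{Proof of Corollary \ref{bias}}

The expansion follows from the convergence in $L^1$. The variables between braces in \eqref{defZ} are jointly Gaussian, centred, and not smaller than $Z=Z(t,u)$. So $\E Z\le0$, with equality if and only if they are all equal to $Z$, in which case $Z$ is Gaussian.

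Suppose now that $Z$ is Gaussian, and let $Z_1,Z_2$ be two of these variables. Comparing lower tails in $Z\le Z_i$ gives $\operatorname{Var}Z\ge\max_i\operatorname{Var}Z_i$. Comparing upper tails in $Z\le(Z_1+Z_2)/2$ gives $\operatorname{Var}Z\le\operatorname{Var}((Z_1+Z_2)/2)$. By the parallelogram identity, $Z_1=Z_2$ a.s. \qed

\subsubsection{Proof of Theorem \ref{gauss}}

\emph{Regularity.} We approximate the data by regular time-independent data $(b_n,\sigma_n,m_n)$, whose coefficients are Lipschitz on each compact subset of $(0,1)$ uniformly in $n$. The function $P_n=a_n/\partial_uQ_n$ is bounded and vanishes at $u=0$ and $u=1$. Differentiating \eqref{HJB} twice gives
$$\partial_tP_n=\frac{P_n^2}{a_n}\,\partial_{uu}(P_n-B_n).$$
We compare it with $\psi=B_n+\|B_n\|_\infty+c\,(2-u^2)/\sqrt t$, where $c>0$ and $2c^2>\sup_n\|a_n\|_\infty$. We have $P_n<\psi$ for small $t$ and on the lateral boundary. At a first contact point we would have
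$$-c\,t^{-3/2}\le\partial_t\psi\le\partial_tP_n\le-\frac{2c^3}{a_n}\,t^{-3/2},$$
which is impossible. So $P_n\le C(1+t^{-1/2})$.

The function $\theta_n=A_n(F_n)$ satisfies $\partial_x\theta_n=P_n(t,F_n)$. By \eqref{nl}, we also have $\|F_n(t,\cdot)-F_n(t',\cdot)\|_{L^1}\le C|t-t'|^{1/2}$ for $|t-t'|\le1$. Hence the $\theta_n$ are uniformly H\"older continuous on compact subsets of $(0,\infty)\times\R$. Since $A$ is strictly increasing, $F$ is continuous there and $F_n\to F$ locally uniformly.

On compact subsets of the open set $\Omega=\{t>0,\ 0<F<1\}$, the equations
$$\partial_t\theta_n=a_n(F_n)\,\partial_{xx}\theta_n-b_n(F_n)\,\partial_x\theta_n$$
are uniformly parabolic, with uniformly H\"older coefficients. By the interior Schauder estimates \cite{LSU}, $\theta_n\to\theta=A(F)$ in $C^{1,2}_{\rm loc}(\Omega)$. The function $h=\partial_x\theta\ge0$ is a weak solution of $\partial_th=\partial_x(a(F)\partial_xh-b(F)h)$. If it vanished at some $(t,x)\in\Omega$, then by Harnack's inequality \cite{AS} and continuity it would vanish on the whole interval $\{0<F(t,\cdot)<1\}$. This is impossible, since $F(t,\cdot)$ goes continuously from $0$ to $1$.

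So $\partial_xF>0$ on $\Omega$, and $G$ satisfies the assumptions of Lemma \ref{verif}. The feedback $\gamma^*(t,u)=2h(t,Q(t,u))/\sigma(u)$ is continuous, and Lipschitz in $u$ on compact subsets of $(0,\infty)\times(0,1)$. Thus $M^*$ is well defined on $[0,t)$. It extends to $r=t$ as a bounded martingale, and it is optimal by \eqref{defect}.

\medskip\noindent\emph{Identification of the optimizers.} Let $(M^n)$ be a minimizing sequence along which $(\nu_{M^n},p_{M^n})\to(\nu,p)$. Fix $r<t$ and a small $\delta>0$. Let $\tau$ be the first time at which $M^n$ or $M^*$ leaves $(\delta,1-\delta)$. By \eqref{defect} and Gr\"onwall's lemma, $\E|M^n_{r\wedge\tau}-M^*_{r\wedge\tau}|^2\to0$. After $\tau$, the distances of $M^n$ and $M^*$ to the endpoint which has been approached are nonnegative martingales. So $\limsup_n\E|M^n_r-M^*_r|\le2\delta$. Hence $M^n_r\to M^*_r$ in $L^1$ for every $r<t$, and $p=p_{M^*}$.

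For $f$ convex and continuous, $\E f(M^n_t)\ge\E f(M^n_r)$. Letting $n\to\infty$ and then $r\to t$, we get $\int f\,d\nu\ge\int f\,d\nu_{M^*}$. On the other hand, the computation of Lemma \ref{verif} on $[r,t]$ gives
$$\E\,G_0(M^n_t)\le\E\,G(t-r,M^n_r)+C\sqrt{t-r}+J(M^n)-G(t,u).$$
The same limits show that $\int G_0\,d\nu=\int G_0\,d\nu_{M^*}$. Taking $f=G^N(0,\cdot)$, we deduce that $\int\zeta^Nd\nu\ge\int\zeta^Nd\nu_{M^*}$, and the same inequality follows for $\zeta$. So the infimum in \eqref{defZ} is attained at $(\nu_{M^*},p_{M^*})$. The last statement of the theorem follows from Corollary \ref{test}. \qed

\subsubsection{Proof of Theorem \ref{counter}}

Let $\chi(v)=v(1-v)$. The drift $b=B'$ is Lipschitz, and $Q_0$ is continuous with at most logarithmic growth at $0$ and $1$. So (H) holds and the support of $m$ is an interval. Since $G_0''=\sigma/\chi$ and $B=\sigma\chi/2$, It\^o's formula gives, as in Lemma \ref{verif},
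$$J(M)=G_0(u)+\E\int_0^t\1_{\{0<M_r<1\}}\,\frac{\sigma(M_r)}{2\chi(M_r)}\,\big(\gamma_r-\chi(M_r)\big)^2dr.$$
The last term vanishes for the solution $M$ of $dM_r=\chi(M_r)\,dw_r$. Hence $G(t,\cdot)=G_0$. Since $\sigma(u_0)=0$, it also vanishes for the martingale $M'$ obtained by stopping $M$ at its hitting time $\tau$ of $u_0$. Both controls are therefore optimal. For $r<t$,
$$p_M(r,v)-p_{M'}(r,v)=\begin{cases}\P(\tau\le t-r,\ M_{t-r}>v)&\text{if }v>u_0,\\-\P(\tau\le t-r,\ M_{t-r}\le v)&\text{if }v<u_0.\end{cases}$$
These probabilities are positive, because $M$ is a nondegenerate diffusion in $(0,1)$. As $\sigma\not\equiv0$, the variables $\Lambda(p_M)$ and $\Lambda(p_{M'})$ differ. They are independent of $\zeta$, so Corollary \ref{bias} shows that $Z(t,u)$ is not Gaussian and that $\E Z(t,u)<0$.

The bounded function $y\mapsto\E Z(t,F_0(y))$ tends to $0$ at $-\infty$ and is negative on the nontrivial interval where $0<F_0<1$. It is thus not a.e.\ affine, and its integral against $\varphi''$ is nonzero for some $\varphi\in C_c^\infty(\R)$. Corollary \ref{test} and the dual formulation of $\mathcal W_1$ conclude the proof. \qed

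\subsection{Particle initialization: proof of Proposition \ref{init}}

The deterministic case follows from \eqref{quant}. In the i.i.d.\ case, let $\hat F^N$ be the empirical cumulative distribution function, so that
$$\zeta^N(u)=\sqrt N\int_\R\big(F_0(y)\wedge u-\hat F^N(y)\wedge u\big)\,dy.$$
Since $\int_\R\sqrt{F_0(1-F_0)}<\infty$, the process $\sqrt N(\hat F^N-F_0)$ converges in law in $L^1(\R)$ to $h=\mathfrak B\circ F_0$ \cite{dBGM}. By Skorokhod's representation, we may assume that it converges a.s. Replacing $\hat F^N$ by $F_0+h/\sqrt N$ in the formula for $\zeta^N$, we obtain
$$\|\zeta^N-\zeta\|_\infty\le\big\|\sqrt N(\hat F^N-F_0)-h\big\|_{L^1}+\sup_u\int_\R|h(y)|\,\1_{\{|F_0(y)-u|\le\|h\|_\infty/\sqrt N\}}\,dy.$$
The image of the finite measure $|h(y)|\,dy$ by $F_0$ has no atom, because the support of $m$ is an interval. So $\zeta$ is continuous and the right-hand side tends to $0$ a.s. By Minkowski's inequality, $\|\zeta^N\|_\infty$ is bounded in $L^2$, and the convergence holds in $L^1$. \qed

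\section{An illustration for the Burgers equation}

Take $b(u)=1-u$ as in \cite{BJ}, but with $\sigma=0$ and with initial positions i.i.d.\ uniform on $[0,1]$. Then $\zeta(u)=-\int_0^u\mathfrak B(v)\,dv$, and all the characteristics meet at time $1$. The cost of a control is
$$J(M)=tu+\frac{1-t}2\,\E[M_t^2]+\frac12\int_0^t\E[M_t^2-M_r^2]\,dr.$$
The last term is nonnegative. For any terminal law on $[0,1]$ with mean $u$, it can be made arbitrarily small by reaching this law in a short time. The optimal terminal laws are therefore $\delta_u$ if $t<1$, all the laws with mean $u$ if $t=1$, and the Bernoulli law with mean $u$ if $t>1$. Theorem \ref{main} gives
$$Z(t,u)=\begin{cases}\zeta(u)&\text{if }t<1,\\ \env\zeta(u)&\text{if }t=1,\\ u\,\zeta(1)&\text{if }t>1.\end{cases}$$
Here the limit is Gaussian before and after the shock forms, and the bias of order $N^{-1/2}$ on $G^N$ is confined to a single time. In Theorem \ref{counter}, it is produced by the dynamical noise and is present at all positive times.

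\appendix
\section{Appendix}

We state the two general results used in the proof of Theorem \ref{main}. The first is due to Asplund \cite{Asp}.

\begin{lem}\label{asplund}
A continuous concave function on a separable Hilbert space is Fr\'echet differentiable at the points of a dense set.
\end{lem}

The second combines the differentiability of Lipschitz functions on the Wiener space with the Gaussian Poincar\'e inequality; see \cite[Sections 5.5 and 5.11]{Bog}.

\begin{lem}\label{poinc}
Let $\beta$ be an $N$-dimensional Brownian motion on $[0,t]$. Let $\Psi$ be a measurable function on the path space such that $|\Psi(\omega+\int_0^\cdot h)-\Psi(\omega)|\le c\,\|h\|_{L^2([0,t];\R^N)}$ for some $c$ and all $\omega,h$. Then $\Psi(\beta)$ is square integrable, the map $h\mapsto\Psi(\beta+\int_0^\cdot h)$ is a.s.\ G\^ateaux differentiable at $0$, and its gradient $(\nabla^k_r\Psi)$ satisfies
$$\operatorname{Var}\Psi(\beta)\le\E\sum_{k=1}^N\int_0^t|\nabla^k_r\Psi|^2\,dr.$$
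\end{lem}

\begin{thebibliography}{99}\small
\bibitem{AL} M. Arnese and D. Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control, and games. arXiv:2603.10988, 2026.
\bibitem{AS} D. G. Aronson and J. Serrin. Local behavior of solutions of quasilinear parabolic equations. \emph{Arch. Rational Mech. Anal.} 25, 1967.
\bibitem{Asp} E. Asplund. Fr\'echet differentiability of convex functions. \emph{Acta Math.} 121, 1968.
\bibitem{BBHK} J. Backhoff-Veraguas, M. Beiglb\"ock, M. Huesmann and S. K\"allblad. Martingale Benamou-Brenier: a probabilistic perspective. \emph{Ann. Probab.} 48, 2020.
\bibitem{BP} R. F. Bass and \'E. Pardoux. Uniqueness for diffusions with piecewise constant coefficients. \emph{Probab. Theory Related Fields} 76, 1987.
\bibitem{BJ0} O. Bencheikh and B. Jourdain. Bias behaviour and antithetic sampling in mean-field particle approximations of SDEs nonlinear in the sense of McKean. arXiv:1809.06838, 2018.
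\bibitem{BJ} O. Bencheikh and B. Jourdain. Weak and strong error analysis for mean-field rank-based particle approximations of one dimensional viscous scalar conservation laws. arXiv:1910.11237, 2019.
\bibitem{Bog} V. I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem{BT} M. Bossy and D. Talay. Convergence rate for the approximation of the limit law of weakly interacting particles: application to the Burgers equation. \emph{Ann. Appl. Probab.} 6, 1996.
\bibitem{BG} Y. Brenier and E. Grenier. Sticky particles and scalar conservation laws. \emph{SIAM J. Numer. Anal.} 35, 1998.
\bibitem{Car} J. Carrillo. Entropy solutions for nonlinear degenerate problems. \emph{Arch. Ration. Mech. Anal.} 147, 1999.
\bibitem{CST} J.-F. Chassagneux, L. Szpruch and A. Tse. Weak quantitative propagation of chaos via differential calculus on the space of measures. \emph{Ann. Appl. Probab.} 32, 2022.
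\bibitem{CF} P.-E. Chaudru de Raynal and N. Frikha. From the backward Kolmogorov PDE on the Wasserstein space to propagation of chaos for McKean-Vlasov SDEs. \emph{J. Math. Pures Appl.} 156, 2021.
\bibitem{dBGM} E. del Barrio, E. Gin\'e and C. Matr\'an. Central limit theorems for the Wasserstein distance between the empirical and the true distributions. \emph{Ann. Probab.} 27, 1999.
\bibitem{DSVZ} A. Dembo, M. Shkolnikov, S. R. S. Varadhan and O. Zeitouni. Large deviations for diffusions interacting through their ranks. \emph{Comm. Pure Appl. Math.} 69, 2016.
\bibitem{DI} P. Dupuis and H. Ishii. On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications. \emph{Stochastics Stochastics Rep.} 35, 1991.
\bibitem{FS} N. Frikha and X. Song. On the convergence of the Euler-Maruyama scheme for McKean-Vlasov SDEs. arXiv:2503.22226, 2025.
\bibitem{Gh} J. K. Ghosh. A new proof of the Bahadur representation of quantiles and an application. \emph{Ann. Math. Statist.} 42, 1971.
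\bibitem{HT} M. Huesmann and D. Trevisan. A Benamou-Brenier formulation of martingale optimal transport. \emph{Bernoulli} 25, 2019.
\bibitem{J} B. Jourdain. Probabilistic approximation for a porous medium equation. \emph{Stochastic Process. Appl.} 89, 2000.
\bibitem{JR} B. Jourdain and J. Reygner. Propagation of chaos for rank-based interacting diffusions and long time behaviour of a scalar quasilinear parabolic equation. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1, 2013.
\bibitem{KS} P. Kolli and M. Shkolnikov. SPDE limit of the global fluctuations in rank-based models. \emph{Ann. Probab.} 46, 2018.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.
\bibitem{Rez} F. Rezakhanlou. A central limit theorem for the asymmetric simple exclusion process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38, 2002.
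\bibitem{Sep} T. Sepp\"al\"ainen. Diffusive fluctuations for one-dimensional totally asymmetric interacting random dynamics. \emph{Comm. Math. Phys.} 229, 2002.
\bibitem{Tan} H. Tanaka. Stochastic differential equations with reflecting boundary condition in convex regions. \emph{Hiroshima Math. J.} 9, 1979.
\end{thebibliography}

\end{document}
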